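\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\Tr}{Tr}

\title[The sharp barrier for nonlinear nudging]{The sharp precision barrier and the asymptotic rate of nonlinear nudging for the 2D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
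Carlson, Larios and Titi proved that nonlinear nudging with exponent $\gamma$ and observational resolution $h$ recovers a solution of the 2D Navier--Stokes equations double-exponentially fast, down to an error of order $h^{1/\gamma}$. Under weaker hypotheses, we lower this threshold to $\exp(-c/h^2)$. We show that the new threshold is optimal, up to the constant $c$, for Fourier and finite-volume observations of every reference flow. We also identify the asymptotic rate of convergence with a Lyapunov exponent that does not depend on the nudging parameters. This exponent is finite, and of order $\nu/h^2$, for every steady flow. For an arbitrary ergodic measure on the attractor, it is finite after almost every rotation of the sensors in one fixed plane. In these cases the convergence is only exponential for an open set of initial data.
\end{abstract}

\maketitle

\section{Introduction}

A simulation of a turbulent flow soon departs from the true flow if the initial state is only partly known, and in practice only finitely many measurements are available at any one time. Continuous data assimilation compensates for this by feeding the measurements into the model while it runs. This paper concerns how fast the true state can be recovered when the feedback is a nonlinear function of the observed error.

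Let $u$ solve a dissipative equation $u_t=\mathcal F(u)$, and let $I_hu$ be an interpolant of measurements taken at spatial resolution $h$. We consider the system
\begin{equation}\label{generic}
 v_t=\mathcal F(v)+\mu\cN(I_hu-I_hv)+\beta(I_hu-I_hv),
 \qquad \cN(\phi):=\|\phi\|_{L^2}^{-\gamma}\phi,
\end{equation}
where $0<\gamma<1$ and $\cN(0):=0$. The case $\mu=0$ is the algorithm of Azouani, Olson and Titi \cite{AOT}, who proved that it converges exponentially for the 2D Navier--Stokes equations. Nonlinear feedback was proposed by Larios and Pei \cite{LP}, who observed super-exponential convergence in simulations. It was studied further in \cite{HJ,DS}.

The closest earlier work is that of Carlson, Larios and Titi \cite{CLT}. Their main result, \cite[Theorem 4.1]{CLT}, states that for the 2D Navier--Stokes equations the $L^2$ error in \eqref{generic} decays double-exponentially until it reaches a level $\epsilon$, provided that $h\lesssim\epsilon^{\gamma}$. This requires about $\epsilon^{-2\gamma}$ sensors. On heuristic and numerical grounds, they expected that this ``$\epsilon$-barrier'' cannot be removed and that the convergence is eventually only exponential. We know of no later improvement of their theorem, and of no proof of the barrier.

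We obtain three results. First, the double-exponential decay continues, with the same inner rate, down to
\[
 \epsilon=\exp(-c/h^2)
\]
(Theorem \ref{thmH}). Thus $O(\log(1/\epsilon))$ sensors suffice. The theorem applies to every interpolant allowed in \cite[Theorem 4.1]{CLT}, and it needs no restriction on $\mu>0$ and no upper bound on $\beta$. Second, a barrier is present for every reference flow whenever $I_h$ is an orthogonal projection of finite rank (Theorem \ref{thmBarrier}). For Fourier truncation and for volume averages, the best threshold $\epsilon_*$ satisfies $\log(1/\epsilon_*)\asymp h^{-2}$ (Corollary \ref{corSharp}).

Third, we describe the convergence beyond the barrier. It is governed by the top Lyapunov exponent $-\sigma$ of the linearized equations constrained to $\ker I_h$, whatever the values of $\mu$, $\beta$ and $\gamma$ (Theorem \ref{thmRate}). The main difficulty is to show that $\sigma<\infty$. For steady flows we prove this for every such projection, and for truncation to $m$ Fourier modes we find $\sigma\sim\nu\lambda_{m+1}$ (Theorem \ref{thmSteady}). For general, possibly chaotic, flows we place $I_h$ in a circle of interpolants of the same rank and comparable resolution. We show that $\sigma$ is finite outside a subset of this circle of Hausdorff dimension zero, and that its mean is $O(\nu\lambda_{m+1})$, where $m$ is the number of measurements (Theorem \ref{thmGeneric}).

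Several of our ingredients come from earlier work. For linear nudging, Diegel, Li and Rebholz \cite{DLR} removed the upper bound on the gain by discarding its excess over $\nu/h^2$ in the energy estimate. We apply this device to a gain that depends on the solution. Carlson, Farhat, Martinez and Victor \cite{CFMV} showed that linear Fourier nudging tends to the algorithm of \cite{OT} as the gain tends to infinity. Lemma \ref{lemLin} is a quantitative small-error counterpart of their result, and its proof uses the duality technique for nonsmooth data of \cite{LR}. For Fourier truncation, $-\sigma$ is the conditional Lyapunov exponent of synchronization theory \cite{PC}, which was computed numerically for 2D turbulence in \cite{IC}.

Finiteness of such exponents is not automatic, since non-autonomous parabolic equations can have super-exponentially decaying solutions \cite{EKZ,Row}. It is classical for autonomous elliptic operators \cite{Ag}, and it was proved in \cite{HPRY} for linear equations driven by stochastically forced flows. Our deterministic argument uses the subharmonicity of Lyapunov exponents, an idea due to Herman \cite{He} and Craig and Simon \cite{CS}. Avila \cite{Av} used it in a similar way to pass from one parameter value to many.

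Section \ref{secPre} contains notation and quoted results, and Section \ref{secExist} treats well-posedness. The upper bounds are proved in Section \ref{secConv}, the barrier in Section \ref{secBarrier}, and the results on the asymptotic rate in Section \ref{secRate}. Section \ref{secConc} records what remains open, and the Appendix contains the proof of a trace inequality.

\section{Preliminaries}\label{secPre}

We work on $\Omega=\mathbb R^2/\mathbb Z^2$ and refer to \cite{CF,Rob} for the standard facts about the Navier--Stokes equations used below. Let $\dot L^2$ be the space of mean-free square-integrable vector fields, let $P_\sigma$ be the projection onto its divergence-free subspace $H$, and let $V=H\cap H^1$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ inner product and norm, and we set $((\phi,\psi))=(\nabla\phi,\nabla\psi)$ and $\|\phi\|=|\nabla\phi|$.

The Stokes operator $A=-\Delta$ has domain $D(A)=H\cap H^2$, orthonormal eigenfunctions $e_j$, and eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Since $\lambda_j/j\to4\pi$, there are absolute constants $a_1,a_2>0$ with
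\begin{equation}\label{weyl}
 a_1j\le\lambda_j\le a_2j .
\end{equation}
The bilinear map $B(\phi,\psi)=P_\sigma(\phi\cdot\nabla\psi)$ satisfies $(B(\phi,\psi),\chi)=-(B(\phi,\chi),\psi)$ and
\begin{equation}\label{Bbounds}
 |(B(\phi,\psi),\phi)|=|(B(\phi,\phi),\psi)|\le c|\phi|\|\phi\|\|\psi\|,
 \qquad |B(\phi,\psi)|\le c_1|A\phi|\|\psi\| .
\end{equation}
On the two-dimensional torus one also has
\begin{equation}\label{enstrophy}
 (B(\phi,\phi),A\phi)=0,\qquad
 (B(\psi,\phi)+B(\phi,\psi),A\phi)=-(B(\phi,\phi),A\psi).
\end{equation}

Fix $\nu>0$ and a time-independent force $f\in H\setminus\{0\}$, with Grashof number $G=|f|/(\lambda_1\nu^2)$. There is a constant $M_0=M_0(\nu,f)$ such that every strong solution of
\begin{equation}\label{NSE}
 u_t+\nu Au+B(u,u)=f
\end{equation}
satisfies, after a transient,
\begin{equation}\label{absorb}
 \|u(t)\|^2\le2\lambda_1\nu^2G^2,\qquad |Au(t)|\le M_0 .
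\end{equation}
We start the clock after this transient, so a \emph{reference solution} is a solution satisfying \eqref{absorb} for all $t\ge0$. Every solution on the global attractor $\cA$ is a reference solution. The set $\cA$ is compact in $V$ and contains the steady states, of which there is at least one. The time-one map $S$ of \eqref{NSE} is a homeomorphism of $\cA$.

Put $L(t)\phi=B(u(t),\phi)+B(\phi,u(t))$. By \eqref{absorb}, $u$ is bounded in $L^\infty\cap W^{1,4}$. Hence $L$ and its formal adjoint satisfy
\begin{equation}\label{Lbound}
 |L\phi|\le M\|\phi\|,\qquad |L^*\phi|\le M\|\phi\|,\qquad M=M(\nu,f).
\end{equation}

The interpolant $I_h:V\to\dot L^2$ is linear, and we always assume that
\begin{equation}\label{I1}
 |\phi-I_h\phi|\le\ell\|\phi\|\quad\text{for }\phi\in V,\qquad\text{where }\ell:=\sqrt{c_0}\,h .
\end{equation}
Each theorem specifies which of the following further conditions it uses:
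\begin{subequations}
\begin{align}
 &(I_h\phi,\phi)\ge0\ \text{ and }\ |I_h\phi|\le\alpha|\phi|\quad\text{for }\phi\in V,\label{I2}\\
 &(I_h\phi,A\phi)\ge0\quad\text{for }\phi\in D(A),\label{I3}\\
 &I_h\text{ is an orthogonal projection of finite rank in }\dot L^2.\label{I4}
\end{align}
\end{subequations}
Condition \eqref{I4} implies \eqref{I2} with $\alpha=1$. There are two standard examples of it. \emph{Fourier truncation} is the projection onto $e_1,\dots,e_m$, for which we take $c_0=1$ and $h=\lambda_{m+1}^{-1/2}$. \emph{Volume averaging} replaces a field by its mean on each square of a uniform grid of mesh $h=1/n$, and here $c_0$ is an absolute constant. Two rates appear throughout the paper:
\[
 \Lambda:=\frac{\nu}{\ell^2}=\frac{\nu}{c_0h^2},\qquad \kappa:=c^2\lambda_1\nu G^2 .
\]

For $\mu>0$, $\beta\ge0$ and $0<\gamma<1$, the nonlinear-nudging system is
\begin{equation}\label{DA}
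 v_t+\nu Av+B(v,v)=f-\cG(v-u),\qquad
 \cG(\phi):=P_\sigma\bigl(\mu\cN(I_h\phi)+\beta I_h\phi\bigr).
\end{equation}
A \emph{strong solution} belongs to $C([0,T];V)\cap L^2(0,T;D(A))\cap H^1(0,T;H)$ for every $T>0$. The error $w:=v-u$ satisfies
\begin{equation}\label{err}
 w_t+\nu Aw+Lw+B(w,w)+\cG(w)=0 .
\end{equation}

We will use the following part of the multiplicative ergodic theorem.

\begin{theorem}[\cite{Ma,LL}]\label{MET}
Let $\Phi$ be a homeomorphism of a compact metric space, with an ergodic invariant probability measure $\fm$. Let $x\mapsto\mathcal K(x)$ be a norm-continuous family of injective compact operators on a separable Hilbert space. Suppose that
\[
 \chi:=\lim_{n\to\infty}\frac1n\int\log\op{\mathcal K(\Phi^{n-1}x)\cdots\mathcal K(x)}\,d\fm>-\infty .
\]
Then for $\fm$-a.e.\ $x$ there are nonzero vectors $\psi_0,\psi_1,\dots$ such that $\mathcal K(\Phi^{-n}x)\psi_n=\psi_{n-1}$ and $n^{-1}\log|\psi_n|\to-\chi$.
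\end{theorem}

We also use three facts about subharmonic functions on a plane domain \cite{HK}. A decreasing limit of subharmonic functions is subharmonic or identically $-\infty$. A subharmonic function that is not identically $-\infty$ is locally integrable, and is finite outside a set of Hausdorff dimension zero. If such a function is defined on a horizontal strip and has a real period, then its horizontal means are finite and convex in the height.

The next lemma is proved in the Appendix.

\begin{lemma}\label{lemTrace}
Let $\mathsf A$ be a positive self-adjoint operator with $Z(t):=\Tr e^{-t\mathsf A}<\infty$ for all $t>0$, and let $\mathsf L$ be a linear operator with $|\mathsf L\phi|\le b|\mathsf A^{1/2}\phi|$ on $D(\mathsf A^{1/2})$. Set $\sigma=-\lim_{t\to\infty}t^{-1}\log\op{e^{-t(\mathsf A+\mathsf L)}}$. If $t>0$ and $\eta:=4b\sqrt{2t}\le1$, then
\begin{equation}\label{trace}
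 e^{-\sigma t}\ge\frac{Z(2t)-\eta Z(t)}{Z(t)+\eta Z(t/2)} .
\end{equation}
\end{lemma}

\section{Global Existence and Uniqueness for Arbitrary Gains}\label{secExist}

Well-posedness is proved in \cite[Section 3]{CLT}, where it is stated for $\mu,\beta<\Lambda$. We check that this restriction can be dropped.

\begin{theorem}\label{thmExist}
For every $v_0\in V$, system \eqref{DA} has a strong solution with $v(0)=v_0$. If \eqref{I4} holds, then the solution is unique and $v_0\mapsto v(t)$ is continuous in the norm of $H$.
\end{theorem}

\begin{proof}
By \eqref{I1}, the map $\cG:V\to H$ is continuous and $|\cG(\phi)|\le C(1+\|\phi\|)$. Galerkin approximations therefore exist by Peano's theorem, and by \eqref{enstrophy} they satisfy
\[
 \frac d{dt}\|v\|^2+\nu|Av|^2\le C(1+\|v\|^2).
\]
Hence they are bounded in $L^\infty(0,T;V)\cap L^2(0,T;D(A))\cap H^1(0,T;H)$. By the Aubin--Lions lemma, a subsequence converges in $L^2(0,T;V)$, which suffices to pass to the limit in $B$ and $\cG$.

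Under \eqref{I4} we use monotonicity, as in \cite{CLT}. Since $\cN$ is the gradient of a convex function, $(\cG(\phi)-\cG(\psi),\phi-\psi)\ge0$. By \eqref{Bbounds}, two solutions then satisfy $\frac d{dt}|v_1-v_2|^2\le c^2\nu^{-1}\|v_1\|^2|v_1-v_2|^2$, and Gr\"onwall's inequality completes the proof.
\end{proof}

\section{Convergence}\label{secConv}

The effective gain $\beta+\mu|I_hw|^{-\gamma}$ becomes infinite as $w\to0$, so viscosity cannot absorb the whole interpolation error. However, the feedback has a sign. We can therefore lower the gain to a convenient value before estimating that error.

\begin{theorem}\label{thmH}
Let $I_h$ satisfy \eqref{I1} and \eqref{I2}, let $\mu>0$ be arbitrary, and put $\tmu=\mu\alpha^{-\gamma}$. Assume that
\begin{equation}\label{cond}
 \beta\ge\kappa,\qquad\Lambda\ge10\kappa .
\end{equation}
Then for every strong solution of \eqref{DA}, the function $|w|$ is nonincreasing, and for $t\ge s\ge0$,
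\begin{equation}\label{expo}
 |w(t)|\le|w(s)|\exp\left(-\frac\Lambda8\Bigl(t-s-\frac{2|w(s)|^\gamma}{\gamma\tmu}\Bigr)\right).
\end{equation}
If $|w(s)|<1$, then also
\begin{equation}\label{double}
 |w(t)|\le\max\left\{|w(s)|^{\exp(\gamma\tmu(t-s))},\ \exp\Bigl(-\frac{\nu}{8\gamma\tmu c_0h^2}\Bigr)\right\}.
\end{equation}
\end{theorem}

\begin{proof}
Consider an interval on which $w\ne0$, and set
\[
 x=\frac{\ell\|w\|}{|w|},\qquad r=\min\Bigl\{\tmu|w|^{-\gamma},\frac\Lambda4\Bigr\},\qquad g=\kappa+r .
\]
By \eqref{I2}, \eqref{cond} and \eqref{I1},
\[
 (\cG(w),w)\ge(\beta+\tmu|w|^{-\gamma})(I_hw,w)\ge g\,(I_hw,w)\ge g(1-x)|w|^2 .
\]
We also have $\nu\|w\|^2=\Lambda x^2|w|^2$ and, by \eqref{Bbounds} and \eqref{absorb},
\begin{equation}\label{stretch}
 |(Lw,w)|=|(B(w,u),w)|\le\sqrt{2\kappa\nu}\,|w|\|w\|=\sqrt{2\kappa\Lambda}\,x|w|^2 .
\end{equation}
Take the inner product of \eqref{err} with $w$. Since $\sqrt{2\kappa\Lambda}\,x\le\frac34\Lambda x^2+\frac23\kappa$ and $gx\le\frac14\Lambda x^2+g^2/\Lambda$, we obtain
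\[
 -\frac d{dt}\log|w|\ge\Lambda x^2-\sqrt{2\kappa\Lambda}\,x+g(1-x)\ge g-\frac{g^2}\Lambda-\frac23\kappa .
\]
Now $g^2/\Lambda=(\kappa^2+2\kappa r+r^2)/\Lambda\le\kappa/10+r/5+r/4$, so the right-hand side is at least $r/2$. That is,
\begin{equation}\label{master}
 -\frac d{dt}\log|w|\ge\min\Bigl\{\frac{\tmu}2|w|^{-\gamma},\frac\Lambda8\Bigr\}\quad\text{a.e.}
\end{equation}
In particular, $|w|$ is nonincreasing, and it stays zero if it ever vanishes. We may thus assume that $w(t)\neq0$.

With $y=|w|$, inequality \eqref{master} gives $1\le-y'\bigl(2y^{\gamma-1}/\tmu+8/(\Lambda y)\bigr)$. Integrating over $[s,t]$ yields
\[
 t-s\le\frac{2y(s)^\gamma}{\gamma\tmu}+\frac8\Lambda\log\frac{y(s)}{y(t)},
\]
which is \eqref{expo}.

If $y(s)<1$, put $z=-\log y>0$. Since $e^{\gamma z}\ge2\gamma z$, inequality \eqref{master} gives $z'\ge\min\{\gamma\tmu z,\Lambda/8\}$. Hence $z(t)\ge z(s)e^{\gamma\tmu(t-s)}$ as long as $z(t)\le\Lambda/(8\gamma\tmu)$. This is \eqref{double}.
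\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 4.1]{CLT} include $\beta>\kappa$ and $5\kappa<\mu<\Lambda/2$, so they imply \eqref{cond}. The inner rate $\gamma\tmu$ in \eqref{double} is the one obtained there. The condition $h\lesssim\epsilon^\gamma$ for reaching $|w|=\epsilon$ is replaced by
\[
 c_0h^2\le\frac{\nu}{8\gamma\tmu\log(1/\epsilon)} .
\]
Linear nudging also attains a rate of order $\Lambda$ if its gain is tuned to be of that order \cite{AOT}. Estimate \eqref{expo} shows that the nonlinear term attains it with $\mu$ and $\beta$ fixed, after a delay that is independent of $h$.
\end{remark}

The same argument lowers the threshold in the $V$ norm, which is treated in \cite[Theorem 4.4]{CLT}.

\begin{theorem}\label{thmV}
Let $I_h$ satisfy \eqref{I1} and \eqref{I3}. Put $\kappa_1=c_1^2M_0^2/(2\nu)$ and assume that $\beta\ge\kappa_1$ and $\Lambda\ge10\kappa_1$. Then the conclusions of Theorem \ref{thmH} hold with $\|w\|$ in place of $|w|$ and with $\tmu=\mu(\ell+\lambda_1^{-1/2})^{-\gamma}$.
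\end{theorem}

\begin{proof}
By \eqref{err} and \eqref{enstrophy},
\[
 \frac12\frac d{dt}\|w\|^2+\nu|Aw|^2+(\cG(w),Aw)=(B(w,w),Au).
\]
Put $x=\ell|Aw|/\|w\|$. By \eqref{Bbounds}, the right-hand side is at most $\sqrt{2\kappa_1\Lambda}\,x\|w\|^2$. By \eqref{I1} and \eqref{I3}, we have $|I_hw|\le(\ell+\lambda_1^{-1/2})\|w\|$ and $(I_hw,Aw)\ge\max\{0,1-x\}\|w\|^2$. The proof of Theorem \ref{thmH} now applies without change.
\end{proof}

\begin{remark}
The lower bound on $\beta$ matters only while the error is large. If $\beta+\frac12\tmu|w(s)|^{-\gamma}>\kappa$ at some time $s$, then the proof of Theorem \ref{thmH} works from that time on with $\tmu/2$ in place of $\tmu$, because this inequality persists as $|w|$ decreases. The same holds for Theorem \ref{thmV}.
\end{remark}

\section{The $\epsilon$-Barrier}\label{secBarrier}

In this section and the next we assume \eqref{I1}, \eqref{I4} and \eqref{cond}. Although $\cG$ is not Lipschitz at $0$, we will show that the solution map of \eqref{err} is differentiable there. Its derivative is a linear evolution on the space of unobserved fields.

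Let $H_0=H\cap\ker I_h$ and $V_0=V\cap H_0$. Let $m=\dim I_h(H)$, which is the codimension of $H_0$ in $H$. Denote by $Q$ the orthogonal projection of $H$ onto $H_0$, and put $P=1-Q$. Since $I_h$ is symmetric,
\begin{equation}\label{Qfacts}
 Q\cG(\phi)=0,\qquad |Q\phi|\le|\phi-I_h\phi|\le\ell\|\phi\|\qquad\text{for }\phi\in V .
\end{equation}
The space $I_h(D(A))$ is dense in the finite-dimensional space $I_h(H)$, so the two coincide. Fix a linear map $E:I_h(H)\to D(A)$ with $I_hE=1$, and set
\[
 \Gamma:=1+\lambda_1^{-1}\op{AE}.
\]

The operator $\Pi=1-EI_h$ has norm at most $\Gamma$ on $H$. It fixes $H_0$, maps $H$ into $H_0$, and maps $V$ into $V_0$. Thus $V_0$ is dense in $H_0$, and the form $((\cdot,\cdot))$ on $V_0$ defines a self-adjoint operator $A_0$ in $H_0$. For $\phi\in D(A_0)$ and $\psi\in V$,
\[
 ((\phi,\psi))=(A_0\phi,\Pi\psi)+(\phi,AEI_h\psi)\le2\Gamma|A_0\phi||\psi| .
\]
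Hence $D(A_0)=D(A)\cap H_0$ and $A_0=QA$. Using also $P=PEI_h$, we have
\begin{equation}\label{Gamma}
 |A\phi|\le2\Gamma|A_0\phi|\ \text{ on }D(A_0),\qquad|P\phi|\le\Gamma|I_h\phi|\ \text{ on }H .
\end{equation}
By the min-max principle and \eqref{Qfacts}, the eigenvalues $\tau_j$ of $A_0$ satisfy
\begin{equation}\label{interlace}
 \lambda_j\le\tau_j\le\lambda_{j+m},\qquad\ell^{-2}\le\tau_1\le\lambda_{m+1}.
\end{equation}

Let $U(t,s)$ be the evolution operator on $H_0$ of the linear equation
\begin{equation}\label{lin}
 q_t+\nu A_0q+QL(t)q=0 .
\end{equation}
Testing with $q$ and with $tA_0q$, and using \eqref{Lbound}, gives
\begin{equation}\label{smooth}
 T\|q(T)\|^2+\int_0^Tt|A_0q|^2\,dt\le C(\nu,M,T)|q(0)|^2 .
\end{equation}
Since $\ell\|q\|\ge|q|$ on $V_0$, estimate \eqref{stretch} applied to $q$ also gives
\begin{equation}\label{contract}
 \op{U(t,s)}\le e^{-(\Lambda-\sqrt{2\kappa\Lambda})(t-s)}\le e^{-\Lambda(t-s)/2}.
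\end{equation}

The following lower bound is the classical Dirichlet quotient argument \cite{BT}.

\begin{lemma}\label{lemDir}
For $T>0$ there is $C_1=C_1(\nu,M,T)$ such that every solution of \eqref{lin} with $q(0)\in V_0$ and $|q(0)|=1$ satisfies $|q(T)|\ge\exp(-C_1\|q(0)\|^2)$. Moreover, $U(T,0)^*$ is injective.
\end{lemma}

\begin{proof}
As long as $q\ne0$, the quotient $D=\|q\|^2/|q|^2$ satisfies
\[
 \frac12D'=\frac{-\nu|(A_0-D)q|^2-(Lq,(A_0-D)q)}{|q|^2}\le\frac{M^2}{4\nu}D .
\]
Also $-\frac d{dt}\log|q|\le(\nu+M\lambda_1^{-1/2})D$. Integrating these two inequalities proves the bound. After time reversal, the adjoint equation has the form \eqref{lin} with $L^*$ in place of $L$. A nonzero solution of it enters $V_0\setminus\{0\}$ immediately, so by the same bound it never vanishes.
\end{proof}

\begin{lemma}\label{lemLin}
For $T>0$ there is $C_2=C_2(\nu,f,\mu,T)\ge1$ such that every solution of \eqref{err} with $|w(s)|\le1$ satisfies
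\[
 |w(s+T)-U(s+T,s)Qw(s)|\le C_2\Gamma^2|w(s)|^{1+\gamma/2}.
\]
\end{lemma}

\begin{proof}
We may take $s=0$ and $\delta:=|w(0)|>0$. Below, $C$ depends only on $\nu,f,\mu,T$. By Theorem \ref{thmH}, $|I_hw|\le|w|\le\delta$, and therefore
\begin{equation}\label{gain}
 (\cG(w),w)\ge\mu|I_hw|^{2-\gamma}\ge\mu\delta^{-\gamma}\Gamma^{-2}|Pw|^2 .
\end{equation}
By \eqref{stretch}, $\frac12\frac d{dt}|w|^2+\frac\nu2\|w\|^2+(\cG(w),w)\le\kappa\delta^2$. Hence
\begin{equation}\label{apriori}
 \int_0^T\|w\|^2\,dt\le C\delta^2,\qquad\int_0^T|Pw|^2\,dt\le C\Gamma^2\delta^{2+\gamma}.
\end{equation}

Let $q(t)=U(t,0)Qw(0)$, $z=w-q$ and $p=P(\nu A+L)q$. Then $Pz=Pw$, $Qz(0)=0$, and
\begin{equation}\label{zeq}
 z_t+\nu Az+Lz=-B(w,w)-\cG(w)-p\qquad\text{for a.e. }t>0 .
\end{equation}
By \eqref{Gamma} and \eqref{smooth}, $\int_0^Tt|p|^2\,dt\le C\Gamma^2\delta^2$.

We first estimate $z$ in $L^2(0,T;H)$ by duality. Let $\psi$, with values in $H_0$, solve
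\[
 -\psi_t+\nu A_0\psi+QL^*\psi=Qz,\qquad\psi(T)=0,
\]
and put $p^*=P(\nu A+L^*)\psi$. Testing with $A_0\psi$ and using \eqref{Gamma} gives
\[
 \int_0^T\bigl(\|\psi\|^2+\Gamma^{-2}|p^*|^2\bigr)\,dt\le C\int_0^T|Qz|^2\,dt .
\]
Both $\cG(w)$ and $p$ are orthogonal to $\psi$, so
\[
 \frac d{dt}(z,\psi)=-|Qz|^2-(Pw,p^*)-(B(w,w),\psi).
\]
The function $(z,\psi)$ is continuous on $[0,T]$ and vanishes at both endpoints. Thus
\[
 \int_0^T|Qz|^2\,dt\le\int_0^T\bigl(|Pw||p^*|+c\delta\|w\|\|\psi\|\bigr)\,dt
 \le C\Gamma^2\delta^{1+\gamma/2}\Bigl(\int_0^T|Qz|^2\,dt\Bigr)^{1/2}.
\]
Together with \eqref{apriori}, this shows that $\int_0^T|z|^2\,dt\le C\Gamma^4\delta^{2+\gamma}$.

Next we test \eqref{zeq} with $z$. We have $(\cG(w),z)=(\cG(w),w)$ and $(p,z)=(p,Pw)$. By \eqref{gain} and Young's inequality,
\[
 \frac d{dt}|z|^2\le C\bigl(|z|^2+\delta^2\|w\|^2+\Gamma^2\delta^\gamma|p|^2\bigr).
\]
Consequently,
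\[
 T|z(T)|^2=\int_0^T\Bigl(|z|^2+t\frac d{dt}|z|^2\Bigr)dt\le C\Gamma^4\delta^{2+\gamma}.\qedhere
\]
\end{proof}

A double-exponential law such as \eqref{double}, or the one in \cite{CLT}, implies that the error is squared within a fixed time. The next theorem shows that this fails at a level comparable, on a logarithmic scale, to the threshold in Theorem \ref{thmH}.

\begin{theorem}\label{thmBarrier}
Assume \eqref{I1}, \eqref{I4} and \eqref{cond}, and let $T>0$. There is $C=C(\nu,f,\mu,\gamma,T)$ with the following property. For every reference solution there is $v_0\in V$ such that $0<|w(0)|<1$,
\[
 |w(T)|>|w(0)|^2,\qquad\text{and}\qquad|w(T)|\ge\exp\bigl(-C(\lambda_{m+1}+\log\Gamma)\bigr).
\]
\end{theorem}

\begin{proof}
Let $\phi$ be a unit eigenfunction of $A_0$ with eigenvalue $\tau_1$. By Lemma \ref{lemDir} and \eqref{interlace}, $|U(T,0)\phi|\ge\rho:=e^{-C_1\lambda_{m+1}}$. Take $w(0)=\delta\phi$, where
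\[
 \delta=\Bigl(\frac{\rho}{4C_2\Gamma^2}\Bigr)^{2/\gamma}\le\frac\rho4 .
\]
Lemma \ref{lemLin} gives $|w(T)|\ge\delta\rho-C_2\Gamma^2\delta^{1+\gamma/2}=\frac34\delta\rho$. Both claims follow.
\end{proof}

Given a reference solution, let $\epsilon_*$ be the least $\epsilon\ge0$ such that
\[
 |w(t)|\le\max\bigl\{|w(0)|^{\exp(\gamma\mu t)},\epsilon\bigr\}\qquad\text{whenever }t\ge0\text{ and }|w(0)|<1 .
\]

\begin{corollary}\label{corSharp}
Under the hypotheses of Theorem \ref{thmBarrier}, $\epsilon_*>0$ for every reference solution. If $I_h$ is Fourier truncation or volume averaging, then
\[
 \frac{\nu}{8\gamma\mu c_0}\,h^{-2}\le\log\frac1{\epsilon_*}\le C(\nu,f,\mu,\gamma)\,h^{-2}.
\]
\end{corollary}

\begin{proof}
The left inequality is \eqref{double}. Theorem \ref{thmBarrier} with $T=(\gamma\mu)^{-1}\log2$ gives $\log(1/\epsilon_*)\le C(\lambda_{m+1}+\log\Gamma)$. In both examples $\lambda_{m+1}\le Ch^{-2}$, so it suffices to choose $E$ with $\Gamma$ bounded by a polynomial in $1/h$. For Fourier truncation, let $E$ be the inclusion.

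For volume averaging we complexify. We have
\[
 I_h(k^\perp e^{2\pi ik\cdot x})=s(k_1)s(k_2)\,k^\perp\chi_k,\qquad
 s(l)=\frac{e^{2\pi il/n}-1}{2\pi il/n},\quad s(0)=1,
\]
where $\chi_k$ equals $e^{2\pi ik\cdot j/n}$ on the square with lower left corner $j/n$. The functions $\chi_k$ depend only on the class of $k$ modulo $n$, and distinct classes give orthonormal functions. Moreover, $s$ vanishes at the nonzero multiples of $n$, and $|s(l)|\ge2/(\pi n)$ for $|l|<n$.

Represent each class by $k$ with $0\le k_1,k_2<n$. The class of $0$ contributes nothing to $I_h(H)$. If exactly one $k_i$ vanishes, the class contributes the line spanned by $k^\perp\chi_k$, which is reached by the mode $k$. Any other class contributes $\mathbb C^2\chi_k$. This plane is reached by the modes $k$ and $k-(n,0)$, which have length at most $2n$ and determinant $nk_2\ge1$. Inverting class by class and taking the real part gives a map $E$ with $\op{AE}$ polynomially bounded in $n$.
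\end{proof}

\begin{remark}
The barrier need not exist for interpolants of infinite rank. The operator $I_h=(1+\ell^2A)^{-1}$ satisfies \eqref{I1} and \eqref{I2} with $\alpha=1$. In the notation of the proof of Theorem \ref{thmH}, Jensen's inequality gives $(I_hw,w)\ge|w|^2/(1+x^2)$. Hence
\[
 -\frac d{dt}\log|w|\ge\frac\Lambda4x^2+\frac{\mu|w|^{-\gamma}}{1+x^2}-\kappa\ge\sqrt{\Lambda\mu}\,|w|^{-\gamma/2}-\frac\Lambda4-\kappa .
\]
Since $w\to0$ by Theorem \ref{thmH}, the error vanishes in finite time.
\end{remark}

\section{The Asymptotic Rate of Convergence}\label{secRate}

Theorem \ref{thmBarrier} rules out a uniform estimate. We now follow individual solutions as $t\to\infty$. Let $\fm$ be an ergodic $S$-invariant probability measure on $\cA$, and write $U_{u_0}$ for the evolution operator of \eqref{lin} along the solution starting at $u_0\in\cA$. For two such solutions,
\[
 |((L_1-L_2)\phi,\psi)|\le C\|u_1-u_2\|\|\phi\|\|\psi\| ,
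\]
so the energy estimate shows that $u_0\mapsto U_{u_0}(t,0)$ is continuous in operator norm. By subadditivity, the limit
\begin{equation}\label{sigma}
 \sigma:=-\lim_{n\to\infty}\frac1n\int\log\op{U_{u_0}(n,0)}\,d\fm(u_0)
\end{equation}
exists, and \eqref{contract} gives
\begin{equation}\label{sigmalow}
 \Lambda/2\le\Lambda-\sqrt{2\kappa\Lambda}\le\sigma\le\infty .
\end{equation}
The number $\sigma$ depends on the algorithm only through $H_0$.

\begin{theorem}\label{thmRate}
Assume \eqref{I1}, \eqref{I4} and $\Lambda\ge10\kappa$. For $\fm$-a.e.\ $u_0$, the following hold for all $\mu>0$, $\beta\ge\kappa$ and $\gamma\in(0,1)$.
\begin{enumerate}
\item[(a)] Every solution of \eqref{DA} satisfies $\limsup_{t\to\infty}t^{-1}\log|w(t)|\le-\sigma$.
\item[(b)] If $\sigma<\infty$, then
\[
 \lim_{t\to\infty}\frac1t\log|w(t)|=-\sigma
\]
for all $w(0)$ in an open set $\mathcal O\subset V$. There is a closed hyperplane of $V$ such that, for each $\phi$ outside it, $\delta\phi\in\mathcal O$ for all sufficiently small $\delta\ne0$.
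\end{enumerate}
\end{theorem}

\begin{proof}
Let $0<\sigma'<\sigma$. By \eqref{sigma} and monotone convergence, there are an integer $N$ and a rational $\eta>0$ such that the continuous function $\varphi(u_0)=\log(\op{U_{u_0}(N,0)}+\eta)$ satisfies $\int\varphi\,d\fm<-N\sigma'$. We take $u_0$ for which Birkhoff's theorem holds for all of these countably many functions.

Suppose that $|w(0)|\le R$. By \eqref{expo} and Lemma \ref{lemLin} with $T=N$, there is an integer $k_0$, uniform over such data, with
\[
 |w(k+N)|\le e^{\varphi(S^ku_0)}|w(k)|\qquad\text{for }k\ge k_0 .
\]
If $w(n+N)\neq0$, take logarithms and sum over $k_0\le k<n$. The sum telescopes, and since $|w|$ is nonincreasing we obtain
\[
 N\log\frac{|w(n+N)|}{|w(0)|}\le\sum_{k=k_0}^{n-1}\varphi(S^ku_0).
\]
Birkhoff's theorem now gives
\begin{equation}\label{unif}
 |w(t)|\le C|w(0)|e^{-\sigma't}\qquad\text{whenever }|w(0)|\le R,
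\end{equation}
with $C$ independent of $w(0)$ and $t$. This proves (a).

Now let $\sigma<\infty$. We apply Theorem \ref{MET} with $\Phi=S^{-1}$ and $\mathcal K(x)=U_{S^{-1}x}(1,0)^*$. These operators are compact by \eqref{smooth} and injective by Lemma \ref{lemDir}. Their $n$-fold product is $U_{S^{-n}x}(n,0)^*$, so $\chi=-\sigma$. For a.e.\ $u_0$ we obtain nonzero $\psi_n\in H_0$ with
\[
 \psi_n=U_{u_0}(n+1,n)^*\psi_{n+1},\qquad\frac1n\log|\psi_n|\to\sigma .
\]
When $|w(n)|\le1$, Lemma \ref{lemLin} gives
\[
 \bigl|(w(n+1),\psi_{n+1})-(w(n),\psi_n)\bigr|\le C|w(n)|^{1+\gamma/2}|\psi_{n+1}| .
\]

Choose $\sigma'<\sigma$ with $(1+\gamma/2)\sigma'>\sigma$. By \eqref{unif}, the right-hand side is summable, uniformly for $|w(0)|\le R$. Therefore
\[
 \Theta(w(0)):=\lim_{n\to\infty}(w(n),\psi_n)
\]
exists, and $\Theta$ is continuous by Theorem \ref{thmExist}. Moreover,
\begin{equation}\label{Theta}
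 |\Theta(\phi)-(\phi,\psi_0)|\le C|\phi|^{1+\gamma/2}\qquad\text{for }|\phi|\le1 .
\end{equation}
Let $\mathcal O=\{\Theta\ne0\}$. For $w(0)\in\mathcal O$ and large $n$, we have $|w(n)|\ge\frac12|\Theta(w(0))|/|\psi_n|$. Together with (a) and the monotonicity of $|w|$, this gives the limit in (b). The last assertion follows from \eqref{Theta}, with the hyperplane $V\cap\psi_0^\perp$.
\end{proof}

It remains to bound $\sigma$ from above. We begin with steady states, which exist for every force and need not be stable.

\begin{theorem}\label{thmSteady}
Assume \eqref{I1}, \eqref{I4} and $\Lambda\ge10\kappa$, and let $\fm$ be the point mass at a steady state. Then, with an absolute constant $C$,
\[
 \frac{\nu}{2c_0h^2}\le\sigma\le C\Bigl(\nu\lambda_{m+1}+\frac{M^2}\nu\Bigr).
\]
For Fourier truncation, $\sigma/(\nu\lambda_{m+1})\to1$ as $m\to\infty$.
\end{theorem}

\begin{proof}
The lower bound is \eqref{sigmalow}. For the upper bound, apply Lemma \ref{lemTrace} with $\mathsf A=\nu A_0$, $\mathsf L=QL$ and $b=M/\sqrt\nu$. By \eqref{weyl} and \eqref{interlace},
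\[
 \frac{e^{-\nu a_2(m+1)t}}{\nu a_2t}\le Z(t)\le\frac1{\nu a_1t}.
\]
Take $t=c_2(\nu\lambda_{m+1}+M^2/\nu)^{-1}$, with an absolute constant $c_2$ so small that $2\nu a_2(m+1)t\le1$ and $\eta\le a_1/(4ea_2)$. The numerator in \eqref{trace} is then at least $(4ea_2\nu t)^{-1}$, and the denominator is at most $3(a_1\nu t)^{-1}$. Hence $\sigma t\le\log(12ea_2/a_1)$.

For Fourier truncation, $\tau_j=\lambda_{j+m}$. Fix $s>0$ and take $t=s/(\nu\lambda_{m+1})$. As $m\to\infty$ we have $\eta\to0$. Since $\lambda_j/j$ converges, dominated convergence gives
\[
 \frac{Z(t)}m=\frac1m\sum_{j>m}e^{-s\lambda_j/\lambda_{m+1}}\longrightarrow\int_1^\infty e^{-sx}\,dx=\frac{e^{-s}}s .
\]
The right-hand side of \eqref{trace} thus tends to $e^{-s}/2$, and so $\limsup\sigma/(\nu\lambda_{m+1})\le1+s^{-1}\log2$. Now let $s\to\infty$. The matching lower bound is \eqref{sigmalow} with $\Lambda=\nu\lambda_{m+1}$.
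\end{proof}

For time-dependent flows the trace argument is not available. Instead, we deform the interpolant analytically into one for which \eqref{lin} has a wide spectral gap.

\begin{theorem}\label{thmGeneric}
Assume \eqref{I1}, \eqref{I4} and
\[
 \Lambda\ge\max\{10\cdot34^2\kappa,\ 8M^2/\nu,\ 64\nu\lambda_1\}.
\]
There is a plane in $D(A)$, depending only on $I_h$ and $\ell$, with the following properties. Let $R_\theta$ be the rotation of $\dot L^2$ through the angle $\theta$ in this plane, and put $I_h^\theta=R_\theta I_hR_{-\theta}$.
\begin{enumerate}
\item[(a)] Every $I_h^\theta$ satisfies \eqref{I4} with the same rank as $I_h$, and satisfies \eqref{I1} with $34\ell$ in place of $\ell$. In particular, Theorem \ref{thmRate} applies to it.
\item[(b)] For every ergodic $\fm$, the exponent $\sigma(\theta)$ of $I_h^\theta$ is finite outside a set of angles of Hausdorff dimension zero. Moreover, with an absolute constant $C$,
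\[
 \frac{\nu}{Cc_0h^2}\le\frac1{2\pi}\int_0^{2\pi}\sigma(\theta)\,d\theta\le C\nu\lambda_{m+1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the plane.} The numbers $4^j\lambda_1$ are eigenvalues of $A$, so there is a unit eigenfunction $\bb$ whose eigenvalue $\lambda$ satisfies $1/256\le\ell^2\lambda\le1/64$. By \eqref{interlace}, $\lambda<\lambda_{m+1}$. Counting dimensions, we find a unit vector $\ba\in H_0\cap\operatorname{span}\{e_1,\dots,e_{m+2}\}$ orthogonal to $\bb$. Define
\[
 R_\theta\ba=\ba\cos\theta+\bb\sin\theta,\qquad R_\theta\bb=-\ba\sin\theta+\bb\cos\theta,
\]
and let $R_\theta$ be the identity on the orthogonal complement of $\ba$ and $\bb$.

For $\phi\in V$ we have $|(\phi,\ba)|\le\ell\|\phi\|$ by \eqref{Qfacts}, and $|(\phi,\bb)|\le\lambda^{-1/2}\|\phi\|\le16\ell\|\phi\|$. Hence
\[
 |\phi-I_h^\theta\phi|=|(1-I_h)R_{-\theta}\phi|\le\ell\|\phi\|+|R_{-\theta}\phi-\phi|\le(1+2\sqrt{257})\,\ell\|\phi\| .
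\]
This proves (a). The lower bound in (b) then follows from \eqref{sigmalow}.

\emph{Step 2: the angle $\pi/2$.} The unobserved space of $I_h^\theta$ is $R_\theta H_0$. For $\theta=\pi/2$, it is the orthogonal sum of $\mathbb R\bb$ and $Y=R_{\pi/2}(H_0\cap\ba^\perp)$. An element of $Y$ has the form $y=\phi-(\phi,\bb)(\ba+\bb)$, with $\phi\in H_0$ and $|\phi|=|y|$. By \eqref{Qfacts}, $|(\phi,\bb)|\le|\phi||Q\bb|\le|\phi|/8$. For $y\in Y\cap V$ it follows that
\[
 \ell\|y\|\ge|Qy|\ge\Bigl(1-\frac{\sqrt2}8\Bigr)|y|,\qquad\text{and so}\qquad\nu\|y\|^2\ge\frac\Lambda2|y|^2 .
\]

Let $q=\xi\bb+y$ solve the equation \eqref{lin} associated with $I_h^{\pi/2}$, with $q(0)=\bb$. We test it with $\xi\bb-y$. Since $((\bb,y))=0$ and
\[
 |(Lq,\xi\bb-y)|\le M\|q\||q|\le\frac\nu2\|q\|^2+\frac\Lambda{16}|q|^2,
\]
we obtain, using $\nu\lambda\le\Lambda/64$,
\[
 \frac12\frac d{dt}(\xi^2-|y|^2)\ge-\Bigl(\frac32\nu\lambda+\frac\Lambda{16}\Bigr)\xi^2+\Bigl(\frac\Lambda4-\frac\Lambda{16}\Bigr)|y|^2\ge-\frac\Lambda8(\xi^2-|y|^2).
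\]
Thus $|q(t)|\ge e^{-\Lambda t/8}$ along every reference solution, and $\sigma(\pi/2)\le\Lambda/8$.

\emph{Step 3: complex angles.} Write $\cL=\nu A+L(t)$ and $F_\theta=R_\theta-1$. Conjugation by $R_\theta$ turns the equation \eqref{lin} associated with $I_h^\theta$ into the following equation on the fixed space $H_0$:
\begin{equation}\label{conj}
 q_t+Q\cL q+W_\theta(t)q=0,\qquad W_\theta=Q\bigl(F_{-\theta}\cL+\cL F_\theta+F_{-\theta}\cL F_\theta\bigr).
\end{equation}
The plane lies in $\operatorname{span}\{e_1,\dots,e_{m+2}\}$, and $M^2\le\nu\Lambda\le\nu^2\lambda_{m+2}$. Hence the restrictions of $\cL$ and $\cL^*$ to the plane have norm at most $2\nu\lambda_{m+2}$. It follows that $W_\theta$ is a trigonometric polynomial in $\theta$ whose coefficients extend to bounded operators. After complexifying $H_0$, we have
\[
 \op{W_\theta(t)}\le\Sigma:=C\nu\lambda_{m+1}\qquad\text{for }|\operatorname{Im}\theta|<5,
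\]
with $C$ absolute. Let $U^\theta_{u_0}$ be the evolution operator of \eqref{conj}. Since $U_{u_0}$ is a contraction, the Duhamel series shows that $U^\theta_{u_0}(n,0)$ is holomorphic in this strip, with norm at most $e^{\Sigma n}$. It is continuous in $u_0$ by the same energy estimate as before.

The logarithm of the norm of a holomorphic operator-valued function is subharmonic. By Fatou's lemma and Fubini's theorem, so is
\[
 \chi_n(\theta)=\frac1n\int\log\op{U^\theta_{u_0}(n,0)}\,d\fm(u_0)\le\Sigma .
\]
By invariance of $\fm$, we have $\chi_{2n}\le\chi_n$. The decreasing limit $\chi=\lim_k\chi_{2^k}$ equals $-\sigma(\theta)$ for real $\theta$, because $R_\theta$ is then an isometry. By Step 2, $\chi(\pi/2)\ge-\Lambda/8$. Therefore $\chi$ is subharmonic and not identically $-\infty$, so it is finite outside a set of Hausdorff dimension zero.

\emph{Step 4: the mean.} The function $\rho=\Sigma-\chi$ is nonnegative, superharmonic and $2\pi$-periodic. Thus $\bar\rho(y)=\int_0^{2\pi}\rho(x+iy)\,dx$ is nonnegative and concave, which gives $\bar\rho(y)\ge(1-|y|)\bar\rho(0)$ for $|y|\le1$. The rectangle $|x-\pi/2|\le\pi$, $|y|\le1$ lies in the disc $\mathcal D$ of radius $4$ about $\pi/2$. By the mean value inequality,
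\[
 \int_0^{2\pi}\sigma(\theta)\,d\theta\le\bar\rho(0)\le\int_{-1}^1\bar\rho(y)\,dy\le\iint_{\mathcal D}\rho\le16\pi\rho(\pi/2)\le16\pi\Bigl(\Sigma+\frac\Lambda8\Bigr).
\]
Since $\Lambda\le\nu\lambda_{m+1}$, this completes the proof.
\end{proof}

\begin{remark}
For Fourier truncation one can take $\ba=e_{m+1}$ and $\bb=e_j$ for a suitable $j\le m$. Then $I_h^\theta$ differs from $I_h$ in one sensor only, which measures $e_j\cos\theta-e_{m+1}\sin\theta$ instead of $e_j$. The angles with $\sigma(\theta)<\infty$ include arbitrarily small ones.
\end{remark}

\section{Conclusion}\label{secConc}

With Fourier or finite-volume data and fixed nudging parameters, the double-exponential law holds down to a precision $\exp(-c/h^2)$ and, apart from the value of $c$, no further. Equivalently, the number of sensors needed for it to hold down to precision $\epsilon$ is of exact order $\log(1/\epsilon)$. The asymptotic rate is set by the linearized dynamics of the unobserved fields, and no choice of $\mu$, $\beta$ or $\gamma$ changes it.

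Two questions are not settled here. Theorem \ref{thmBarrier} holds for every flow, but for a non-steady flow we have not shown that a prescribed interpolant, such as exact Fourier truncation, avoids the exceptional set in Theorem \ref{thmGeneric}. We have also not shown that the open set in Theorem \ref{thmRate}(b) is dense.

\section{Appendix}

\subsection{Proof of Lemma \ref{lemTrace}}
We complexify the space and use three facts about the Schatten norms $\|\cdot\|_p$ \cite{Si}. The first is H\"older's inequality. The second is Lidskii's theorem, that the trace of a trace-class operator $K$ is the sum of its eigenvalues $z_j$. The third is Weyl's inequality $\sum_j|z_j|\le\|K\|_1$.

Put $K_t=e^{-t(\mathsf A+\mathsf L)}$. Iterating Duhamel's formula gives
\[
 K_t-e^{-t\mathsf A}=\sum_{n\ge1}(-1)^n\int e^{-s_0\mathsf A}\,\mathsf Le^{-s_1\mathsf A}\cdots\mathsf Le^{-s_n\mathsf A}\,ds_1\cdots ds_n,
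\]
where the integral is over $s_0,\dots,s_n>0$ with $s_0+\dots+s_n=t$. Split each exponential into two equal factors. We have
\[
 \op{\mathsf Le^{-s_i\mathsf A/2}}\le bs_i^{-1/2},\qquad\|e^{-s_i\mathsf A/2}\|_{t/s_i}=Z(t/2)^{s_i/t}.
\]
By H\"older's inequality, the integrand has trace norm at most $Z(t/2)\prod_{i=1}^nbs_i^{-1/2}$. The $n$th term therefore has trace norm at most $Z(t/2)(2b\sqrt t)^n$, and
\[
 \|K_t-e^{-t\mathsf A}\|_1\le4b\sqrt t\,Z(t/2)\qquad\text{if }4b\sqrt t\le1 .
\]

By Gelfand's formula, $K_t$ has spectral radius $e^{-\sigma t}$. Let $z_j$ be its eigenvalues. Using the last bound at the times $2t$ and $t$, we conclude that
\[
 Z(2t)-\eta Z(t)\le|\Tr K_{2t}|=\Bigl|\sum_jz_j^2\Bigr|\le e^{-\sigma t}\|K_t\|_1\le e^{-\sigma t}\bigl(Z(t)+\eta Z(t/2)\bigr).
\]
This is \eqref{trace}.\qed

\end{document}
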